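# Square-Root Complexity ML Decoding of Space-Time Block Codes

Claude

*Autonomous unpublished manuscript*

*Abstract*—Natarajan and Rajan proved that maximum-likelihood (ML) decoding of a Space-Time Block Code (STBC) by the Generalized Distributive Law (GDL) is cheaper than Conditional ML (CML) decoding. The gain is often a constant factor: for $N$ mutually interfering symbols from signal sets of size $M$, both decoders have order $M^N$. In this paper we lower the exponent. For any STBC and arbitrary signal sets, we construct an exact ML decoder whose complexity, averaged over the receiver noise alone, is $O(M^b\log^2M)$, uniformly in the channel matrix, the signal-to-noise ratio (SNR) and the transmitted codeword. The exponent $b$ is at most $\lceil N/2\rceil$ and never exceeds the GDL exponent. It is strictly below the CML exponent whenever two symbols interfere. The same exponent is attained in the worst case with an arbitrarily small loss in SNR. Finally, we show that the best exponent valid for all codes with $N$ symbols is that of the $N$-SUM problem.

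## I. INTRODUCTION

Exhaustive ML decoding of an STBC with $N$ independently encoded symbols, each taking $M$ values, costs order $M^N$ operations. The usual remedy is to design the code so that, once some symbols are fixed, the others fall into groups that can be decoded separately [2]. Natarajan and Rajan [1] called this CML decoding and replaced it by the GDL [3]. They proved that the GDL never has a larger order and, for encoding groups of equal size, uses fewer operations [1, Theorems 2 and 3]. They asked whether the GDL is optimal, and whether any algebraic property besides Hurwitz-Radon orthogonality lowers the complexity.

Later work refined the orthogonality criterion [5] and found its limits. Berhuy, Markin and Sethuraman [4] showed that conditioning cannot decode a full-rate $m\times m$ code with order below $q^{m^2+1}$, where $q$ is the size of the real signal set. The analyses of sphere decoding in [6], [7] assume lattice signal sets and a model for the fading.

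Two general algorithms apply to arbitrary signal sets, in the worst case over received signals. Splitting the symbols in two turns decoding into a bichromatic closest pair problem. For $P$ points in dimension $d\ge3$, this takes time $O(P^{2-2/(\lceil d/2\rceil+1)})$ [9], which approaches exhaustive search as $d$ grows. Splitting them in three gives a minimum-weight triangle problem. The recent $(\min,+)$ product of Alman and Vassilevska Williams [10] then gives order $M^{0.9994N}$ when $3\mid N$. This second route cannot go below $M^{2N/3}$, the size of its tables.

Our contributions are the following.

- We reduce exact ML decoding to an expected $O(\log M)$ maximizations of a *linear* function over the codewords received near a given point (Theorem 1, Section III).
- We solve these problems by passing messages indexed by quantized partial sums of the received signal. The cost is governed by a parameter $b$, the *width* of the code. Both orthogonality and a rank condition make $b$ small (Theorem 2, Section IV).
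- We obtain expected complexity $O(M^b\log^2M)$, with $b\le\lceil N/2\rceil$, on every channel (Theorem 3, Section V-A). This improves the CML order for every code with interfering symbols. It improves the GDL order for all fully-interfering codes, the Golden, Toeplitz and Overlapped Alamouti codes, and all full-rate square codes with invertible weight matrices and at least three antennas (Section V-B).
- We give a near-ML version with the same exponent in the worst case, and show that improving the exponent $\lceil N/2\rceil$ for all codes is equivalent to improving it for $N$-SUM (Theorems 5 and 6, Sections V-C and V-D).

This answers both questions of [1] for expected complexity. The bounds of [1] hold for every received matrix, whereas our bound for exact decoding is an average over the noise. Our constants are at least exponential in the dimension, so we claim no gain for small $M$. The results are of interest mainly for general signal sets, the setting of [1, Theorems 2 and 3]. For uniformly spaced PAM and rational data, integer programming in fixed dimension is already polynomial in $\log M$ and the length of the data [8].

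Several ingredients are known. We use meet-in-the-middle search [12], partial sums as states as in Wolf's trellis [13], and branch and bound with second-order error [14]. The change of variable in Lemma 3 is Minty's [15], and related covering estimates for convex functions appear in [16]. Rounding, verifying and falling back on exhaustive search is a scheme from smoothed analysis [17].

*Notations* - Vectors and matrices are set in bold. We write $[N]=\{1,\dots,N\}$, $\|\cdot\|$ for the Euclidean norm, and $\mathbf e_i$ for the standard basis vectors. For $\delta>0$, $\lfloor\mathbf z\rfloor_\delta=\delta\lfloor\mathbf z/\delta\rfloor$, taken coordinatewise.

## II. A BRIEF REVIEW OF CML AND GDL DECODING

### A. Channel model and measure of complexity

The receiver knows $\mathbf H\in\mathbb C^{n_r\times n_t}$ and observes $\mathbf Y=\mathbf{HX}+\mathbf W$, where $\mathbf W$ has i.i.d. standard complex Gaussian entries. The SNR is absorbed in $\mathbf H$. The codeword is $\mathbf X=\sum_{i=1}^Ks_i\mathbf A_i$, with real symbols $s_i$ and weight matrices $\mathbf A_i\in\mathbb C^{n_t\times T}$.

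The symbols are partitioned into $N\ge2$ *encoding groups* $\mathbf x_1,\dots,\mathbf x_N$. Group $\mathbf x_n$ ranges over an arbitrary nonempty set $\mathcal A_n$ of at most $M$ real vectors, where $M\ge2$. Put $\mathcal A=\mathcal A_1\times\dots\times\mathcal A_N$. Stacking real and imaginary parts gives

$$\mathbf y=\mathbf{Gx}+\mathbf w=\sum_{n=1}^N\mathbf G_n\mathbf x_n+\mathbf w\in\mathbb R^d,\qquad d=2n_rT,$$

where $\mathbf G$ is linear in $\mathbf H$ and $\mathbf w$ has density $\varphi(\mathbf w)=\pi^{-d/2}e^{-\|\mathbf w\|^2}$. For $\Gamma\subseteq[N]$ we write $\mathbf G_\Gamma\mathbf x=\sum_{n\in\Gamma}\mathbf G_n\mathbf x_n$. Let

$$\mathcal Z=\{\mathbf{Gx}:\mathbf x\in\mathcal A\},\qquad f(\mathbf z)=\|\mathbf y-\mathbf z\|^2.$$

An *ML solution* is an $\mathbf x\in\mathcal A$ that minimizes $f(\mathbf{Gx})$.

We count arithmetic operations, comparisons and roundings, as in [1], and also memory accesses. The weight matrices, the encoding groups and $n_r$ are fixed, and constants in $O(\cdot)$ may depend on them. They do not depend on $\mathbf H$, the signal sets or the transmitted codeword.

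### B. The two exponents

Two groups *interfere* if $\mathbf A_i\mathbf A_j^H+\mathbf A_j\mathbf A_i^H\ne\mathbf 0$ for some $s_i$ in one and $s_j$ in the other. If groups $n$ and $n'$ do not interfere, then $\mathbf G_n^T\mathbf G_{n'}=\mathbf 0$ for every $\mathbf H$ [1, Section IV-A]. A code is *fully-interfering* if all pairs interfere.

A CML decoder either searches exhaustively, with exponent $N$, or conditions on a possibly empty set $S$ of groups. In the latter case it splits the remaining groups into mutually non-interfering parts and decodes these recursively. Its exponent is then $|S|$ plus the largest exponent of a part. Let $e_{\mathsf{CML}}$ be the least exponent attainable.

A *core* is a tree whose vertices $\rho$ carry domains $\mathcal I_\rho\subseteq[N]$, such that each index occurs on a nonempty connected set of vertices and each interfering pair lies in some domain. Let $e_{\mathsf{GDL}}$ be the minimum of $\max_\rho|\mathcal I_\rho|$ over all cores.

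For signal sets of size $M$, the two decoders have orders $M^{e_{\mathsf{CML}}}$ and $M^{e_{\mathsf{GDL}}}$, and $e_{\mathsf{GDL}}\le e_{\mathsf{CML}}$ [1]. Both exponents equal $N$ for fully-interfering codes.

## III. MULTISCALE DECODING OF SPACE-TIME BLOCK CODES

We locate the point of $\mathcal Z$ nearest to $\mathbf y$ on finer and finer grids. On a small cube the metric is nearly linear, and a linear metric has no cross terms between symbols. We first make this precise, and then show that few cubes need to be examined.

### A. Cells, bins and queries

A *cell* at scale $\delta$ is a cube $\mathbf c+[0,\delta)^d$ with $\mathbf c\in\delta\mathbb Z^d$, and we name it by its corner $\mathbf c$. Define the quantized partial sums and the *bin* of a cell by

$$\mathbf p_\Gamma(\mathbf x)=\sum_{n\in\Gamma}\lfloor\mathbf G_n\mathbf x_n\rfloor_\delta,$$

$$\mathcal B(\mathbf c,\delta)=\{\mathbf x\in\mathcal A:\ \mathbf c-\mathbf p_{[N]}(\mathbf x)\in\delta\{0,\dots,N-1\}^d\}.$$

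Let $\gamma=\lceil N\sqrt d\rceil$. Every coordinate of $\mathbf G_\Gamma\mathbf x-\mathbf p_\Gamma(\mathbf x)$ lies in $[0,N\delta)$. Hence

$$\|\mathbf G_\Gamma\mathbf x-\mathbf p_\Gamma(\mathbf x)\|\le\gamma\delta,\tag{1}$$

$$\lfloor\mathbf{Gx}\rfloor_\delta=\mathbf c\ \Longrightarrow\ \mathbf x\in\mathcal B(\mathbf c,\delta)\ \Longrightarrow\ \|\mathbf{Gx}-\mathbf c\|\le\gamma\delta.\tag{2}$$

*Definition 1:* A *query* to the cell $\mathbf c$ in direction $\mathbf v$ returns an $\mathbf x\in\mathcal B(\mathbf c,\delta)$ maximizing $\langle\mathbf v,\mathbf{Gx}\rangle$, or reports that the bin is empty. If $\mathbf x$ is the answer in direction $\mathbf v_{\mathbf c}=\lfloor\mathbf y\rfloor_\delta-\mathbf c$, we call $\mathbf z_{\mathbf c}=\mathbf{Gx}$ the *representative* of $\mathbf c$.

*Lemma 1:* For all $\mathbf x\in\mathcal B(\mathbf c,\delta)$, we have $f(\mathbf z_{\mathbf c})\le f(\mathbf{Gx})+4\gamma^2\delta^2$.

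*Proof:* Put $\mathbf r=\mathbf y-\lfloor\mathbf y\rfloor_\delta$, so that $\|\mathbf r\|\le\gamma\delta$. Since $\mathbf y-\mathbf z=\mathbf v_{\mathbf c}-(\mathbf z-\mathbf c-\mathbf r)$,

$$f(\mathbf z)=\|\mathbf v_{\mathbf c}\|^2+2\langle\mathbf v_{\mathbf c},\mathbf c+\mathbf r\rangle-2\langle\mathbf v_{\mathbf c},\mathbf z\rangle+\|\mathbf z-\mathbf c-\mathbf r\|^2.$$

The first two terms are constant. Over the bin, $\mathbf z_{\mathbf c}$ minimizes the third, and the fourth lies in $[0,4\gamma^2\delta^2]$ by (2). ∎

To *prune* a list $\mathcal L$ of cells, we discard those with empty bins and compute the representatives of the others. If $\hat{\mathbf z}$ is a representative with least metric, the *survivors* are the cells with $f(\mathbf z_{\mathbf c})\le f(\hat{\mathbf z})+4\gamma^2\delta^2$.

*Definition 2:* A cell $\mathbf c$ is *competitive* for $\mathbf y$ if some $\mathbf z\in\mathcal Z$ satisfies $\|\mathbf z-\mathbf c\|\le\gamma\delta$ and $f(\mathbf z)\le\min_{\mathcal Z}f+8\gamma^2\delta^2$.

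*Lemma 2:* Let $\mathbf z^*$ minimize $f$ on $\mathcal Z$, and suppose that $\mathbf c^*=\lfloor\mathbf z^*\rfloor_\delta\in\mathcal L$. Then $f(\hat{\mathbf z})\le f(\mathbf z^*)+4\gamma^2\delta^2$, the cell $\mathbf c^*$ survives, and every survivor is competitive.

*Proof:* By (2) and Lemma 1,

$$f(\mathbf z^*)\le f(\hat{\mathbf z})\le f(\mathbf z_{\mathbf c^*})\le f(\mathbf z^*)+4\gamma^2\delta^2.$$

This gives the first two claims. For the third, take $\mathbf z=\mathbf z_{\mathbf c}$ in Definition 2. ∎

### B. Few cells are competitive

For a particular $\mathbf y$ there can be many competitive cells, as when $\mathcal Z$ lies on a sphere centered at $\mathbf y$. The next lemma shows that this is rare, whatever the set $\mathcal Z$.

*Lemma 3:* Let $\mathbf z_0\in\mathcal Z$, $\mathbf y=\mathbf z_0+\mathbf w$ and $\delta\le1$. The expected number of competitive cells is bounded by a constant depending only on $d$ and $\gamma$.

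*Proof:* We group the pairs $(\mathbf y,\mathbf c)$ by their sum. For $\mathbf s\in\mathbb R^d$, let $F(\mathbf s)$ be the set of cells $\mathbf c$ that are competitive for $\mathbf s-\mathbf c$.

Take $\mathbf c,\mathbf c'\in F(\mathbf s)$. Put $\mathbf y=\mathbf s-\mathbf c$ and $\mathbf y'=\mathbf s-\mathbf c'$, and let $\mathbf z,\mathbf z'$ be the points given by Definition 2. Then

$$\|\mathbf y-\mathbf z\|^2\le\|\mathbf y-\mathbf z'\|^2+8\gamma^2\delta^2,\qquad\|\mathbf y'-\mathbf z'\|^2\le\|\mathbf y'-\mathbf z\|^2+8\gamma^2\delta^2.$$

Adding these and using $\mathbf y'-\mathbf y=\mathbf c-\mathbf c'$ gives

$$\langle\mathbf c-\mathbf c',\mathbf z-\mathbf z'\rangle\le8\gamma^2\delta^2.$$

The vector $\mathbf z-\mathbf z'$ is within $2\gamma\delta$ of $\mathbf c-\mathbf c'$. So $D=\|\mathbf c-\mathbf c'\|$ satisfies $D^2-2\gamma\delta D\le8\gamma^2\delta^2$, which means $D\le4\gamma\delta$. Therefore

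$$|F(\mathbf s)|\le(4\gamma+1)^d\quad\text{for every }\mathbf s.\tag{3}$$

Substituting $\mathbf s=\mathbf y+\mathbf c$ separately for each cell, the expectation equals

$$\sum_{\mathbf c}\int\mathbf 1[\mathbf c\text{ is competitive for }\mathbf y]\,\varphi(\mathbf y-\mathbf z_0)\,d\mathbf y=\int\sum_{\mathbf c\in F(\mathbf s)}\varphi(\mathbf s-\mathbf c-\mathbf z_0)\,d\mathbf s.\tag{4}$$

Consider one term on the right, with $\mathbf y=\mathbf s-\mathbf c$ and $\mathbf w=\mathbf y-\mathbf z_0$. Since $\min_{\mathcal Z}f\le\|\mathbf w\|^2$, Definition 2 gives $\|\mathbf c-\mathbf y\|\le\|\mathbf w\|+4\gamma\delta$. Hence

$$\|\mathbf s-2\mathbf z_0\|=\|2\mathbf w+\mathbf c-\mathbf y\|\le3\|\mathbf w\|+4\gamma.$$

By this inequality and (3), the expression (4) is at most

$$(4\gamma+1)^d\,\pi^{-d/2}\int_{\mathbb R^d}\exp\left(-\tfrac19\max\{\|\mathbf u\|-4\gamma,0\}^2\right)d\mathbf u<\infty.\qquad∎$$

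### C. The decoder

Let $J=\lceil3N\log_2M\rceil$. The *multiscale decoder* has three steps.

1) *Start.* Set $\delta=1$. For $R=1,2,\dots$, let $\mathcal L$ consist of the cells with $\|\mathbf c-\mathbf y\|\le R+\gamma$. Stop at the first $R$ for which some cell of $\mathcal L$ has a representative with $f(\mathbf z_{\mathbf c})\le R^2$.
2) *Refine.* Repeat $J$ times: prune $\mathcal L$, replace each survivor by its $2^d$ subcubes of half the side, and halve $\delta$.
3) *Verify.* Query every $\mathbf c\in\mathcal L$ in the $2d$ directions $\mathbf v_{\mathbf c}\pm2d\gamma\delta\,\mathbf e_i$. If, for each nonempty bin, the $2d$ answers have the same image under $\mathbf G$, output an answer with least metric. Otherwise search $\mathcal A$ exhaustively.

*Theorem 1:* The multiscale decoder outputs an ML solution for every $\mathbf y$. For every channel and transmitted codeword, it makes an expected $O(\log M)$ queries and $O(\log M)$ other operations.

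*Proof:* See Appendix A. ∎

## IV. SPACE-TIME BLOCK CODES OF SMALL WIDTH

A query maximizes a sum of single-group scores subject to a constraint on $\mathbf p_{[N]}$. We now answer it by max-sum message passing on a tree, and then identify codes for which this is cheap.

### A. Messages indexed by partial sums

A set $S\subseteq[N]$ is said to *$\kappa$-separate* $\Gamma\subseteq[N]$ if

$$\|\mathbf G_\Gamma\mathbf u\|\le\kappa\|\mathbf{Gu}\|\quad\text{for all }\mathbf u\in\mathbb R^K\text{ with }\mathbf u_n=\mathbf 0\text{ for }n\in S.\tag{5}$$

Thus the symbols in $S$ and an approximation of $\mathbf{Gx}$ together determine an approximation of $\mathbf G_\Gamma\mathbf x$.

*Definition 3:* A *$\kappa$-decomposition* of $\mathbf G$ is a rooted binary tree with leaves $1,\dots,N$, in which each internal vertex $\tau$ carries a set $S_\tau$ that $\kappa$-separates the leaf set of each of its two children. Its width is $\max_\tau|S_\tau|$. The *width* $b$ of an STBC is the least positive integer for which there is a $\kappa$ such that, for every $\mathbf H$, the matrix $\mathbf G$ has a $\kappa$-decomposition of width at most $b$.

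The width does not depend on the signal sets. Given $\mathbf G$, a suitable decomposition is found in $O(1)$ operations: the number of candidates is bounded, and (5) states that a matrix of order at most $K$ is positive semidefinite.

*Lemma 4:* For a code of width $b$, any query can be answered in $O(M^b\log M)$ operations.

*Proof:* A vertex with leaf set $\Gamma$ builds a table. Each entry is an assignment to the groups in $\Gamma$, with *key* $\mathbf p_\Gamma(\mathbf x)$ and *score* $\langle\mathbf v,\mathbf G_\Gamma\mathbf x\rangle$. For each key, the table retains one entry of largest score among those offered to it. Leaf $n$ is offered every element of $\mathcal A_n$.

Consider an internal vertex with set $S$, whose children have leaf sets $\Gamma'$ and $\Gamma''$. For each of the at most $M^b$ assignments $\mathbf a$ to the groups in $S$, do the following.

- By least squares, find a real vector $\tilde{\mathbf x}\in\mathbb R^K$ that minimizes $\|\mathbf G\tilde{\mathbf x}-\mathbf c\|$ among those agreeing with $\mathbf a$ on $S$.
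- List the pairs $\mathbf p',\mathbf p''\in\delta\mathbb Z^d$ that lie within $(2\kappa+1)\gamma\delta$ of $\mathbf G_{\Gamma'}\tilde{\mathbf x}$ and $\mathbf G_{\Gamma''}\tilde{\mathbf x}$, respectively. There are $O(1)$ such pairs.
- Whenever $\mathbf p'$ and $\mathbf p''$ are keys in the respective children's tables, offer the concatenation of the two entries.

With balanced search trees, the total cost is $O(M^b\log M)$.

We claim that, for every $\mathbf x\in\mathcal B(\mathbf c,\delta)$, the table of $\Gamma$ contains the key $\mathbf p_\Gamma(\mathbf x)$ with score at least $\langle\mathbf v,\mathbf G_\Gamma\mathbf x\rangle$. This is clear at the leaves. At an internal vertex, let $\mathbf a$ be the restriction of $\mathbf x$ to $S$. By (2),

$$\|\mathbf G\tilde{\mathbf x}-\mathbf c\|\le\|\mathbf{Gx}-\mathbf c\|\le\gamma\delta,$$

so $\|\mathbf G(\mathbf x-\tilde{\mathbf x})\|\le2\gamma\delta$. Applying (5) to $\mathbf x-\tilde{\mathbf x}$ and then using (1), we see that the pair $\mathbf p_{\Gamma'}(\mathbf x),\mathbf p_{\Gamma''}(\mathbf x)$ is listed. Keys and scores add under concatenation, so the claim follows by induction. The stored entries need not agree with $\mathbf a$.

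At the root, return a best entry whose key lies in $\mathbf c-\delta\{0,\dots,N-1\}^d$. Every such entry belongs to the bin. By the claim, the best one is optimal, and one exists if the bin is nonempty. ∎

### B. Bounds on the width

*Theorem 2:* The width of any STBC has the following properties.

1) $b\le\lceil N/2\rceil$.
2) $b\le e_{\mathsf{GDL}}$.
3) If some core is a path with domains of size at most $k$, where $k\ge2$, then $b\le k-1$. In particular, $b\le e_{\mathsf{CML}}-1$ whenever two groups interfere.
4) Suppose that for each $\mathbf H\ne\mathbf 0$ one can delete at most $k$ groups so that the remaining columns of $\mathbf G$ are linearly independent. Then $b\le\max\{1,k\}$.

*Proof:* See Appendix B. ∎

Parts 2 and 3 use vertex covers of cuts, as does Vatshelle's maximum matching width [18], together with standard facts on path decompositions [19]. Parts 1 and 4 need no orthogonality.

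*Example G:* The Golden code has $N=8$ real symbols. For arbitrary real signal sets of size $q$, the GDL decoder of [1, Example G.4] has order $q^6$, and this falls to $q^5$ for PAM. Part 1 gives $b\le4$ for all real signal sets. ∎

*Example T:* For a Toeplitz code, a row of $\mathbf{HX}$ lists the coefficients of a product of two polynomials, one formed from a row of $\mathbf H$ and one from the complex symbols. So $\mathbf G$ is injective for all $\mathbf H\ne\mathbf 0$, and $b=1$ by part 4. Overlapped Alamouti Codes (OACs) also have an injective $\mathbf G$ for all $\mathbf H\ne\mathbf 0$ [20], and hence width 1. ∎

## V. MULTISCALE DECODING IS FASTER THAN CML AND GDL DECODING

### A. Order of decoding complexity

*Theorem 3:* Every STBC has a deterministic decoder that always outputs an ML solution and has the following property. For all signal sets of size at most $M$, every channel matrix and every transmitted codeword, its complexity averaged over the noise is

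$$O(M^b\log^2M),\qquad b\le\min\big\{\lceil N/2\rceil,\ e_{\mathsf{GDL}},\ \max\{1,e_{\mathsf{CML}}-1\}\big\}.$$

*Proof:* Answer the queries of Theorem 1 by Lemma 4, and apply Theorem 2. ∎

Since the bound is uniform in $\mathbf H$, it holds under every fading law and at every SNR, even when the SNR varies with $M$. We may also alternate operations between this decoder and the GDL and stop when either finishes. This preserves the bound and never costs more than twice the GDL.

### B. Codes for which the GDL order is improved

Theorem 2 gives $b<e_{\mathsf{GDL}}$ whenever $e_{\mathsf{GDL}}>\lceil N/2\rceil$, which includes all fully-interfering codes. It does so also when two groups interfere and some optimal core is a path. The table compares our bounds with those of the decoders in [1], for arbitrary signal sets and with logarithmic factors omitted.

| Code | CML | GDL | Multiscale (expected) |
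|---|---|---|---|
| Fully-interfering | $M^N$ | $M^N$ | $M^{\lceil N/2\rceil}$ |
| Cyclic division algebra code [1, Example 6] | $M^4$ | $M^4$ | $M^2$ |
| Golden code, real symbols | $q^6$ | $q^6$ | $q^4$ |
| $n_t\times T$ Toeplitz | exponent grows with $T$ | $M^{n_t}$ | $M$ |
| $n_t\times T$ OAC | exponent grows with $T$ | $M^{\lfloor(n_t+1)/2\rfloor}$ | $M$ |

For full-rate codes, no choice of invertible weight matrices lets the GDL reach our exponent.

*Theorem 4:* Consider an $m\times m$ code, $m\ge3$, with $2m^2$ invertible weight matrices that are linearly independent over $\mathbb R$. Let every encoding group contain $t$ real symbols, where $t\in\{1,2\}$. Then

$$t\,e_{\mathsf{GDL}}\ge m^2+2m-4,\qquad\text{and hence}\qquad b<e_{\mathsf{GDL}}.$$

*Proof:* See Appendix C. ∎

For $t=1$, this strengthens the lower bound $m^2+1$ of [4] and extends it to the GDL. Theorem 3 gives an exponent of at most $m^2$.

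### C. Worst-case complexity with a small loss in SNR

A receiver with a fixed budget can use the same queries.

*Theorem 5:* Let $0<\epsilon<1$. Suppose the decoder is given $\Delta\ge2$ such that all points of $\mathcal Z$ have norm less than $\Delta$ and distinct points are at least $1/\Delta$ apart. There is a deterministic decoder that uses

$$O\big(\epsilon^{-d/2}\log(\Delta/\epsilon)\,M^b\log M\big)$$

operations for *every* $\mathbf y$. For $\mathbf x$ uniform on $\mathcal A$, its error probability on the channel $\mathbf H$ is at most that of ML decoding on the channel $(1-\epsilon)\mathbf H$.

*Proof:* See Appendix D. ∎

If $\mathbf G$ and the signal points are $B$-bit fixed-point numbers, one may take $\log\Delta=O(B)$.

### D. How far the exponent can be lowered

In the *$N$-SUM* problem we are given $N$ lists of at most $M$ integers of magnitude $M^{O(1)}$, and must decide whether some choice of one integer from each list sums to zero. Call a decoding instance *fixed-point* if the coordinates of all the vectors $\mathbf G_n\mathbf x_n$ are multiples of $2^{-B}$ of magnitude at most $2^B$, with $B=O(\log M)$.

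*Theorem 6:*

1) Fixed-point instances of any STBC with $N$ groups can be ML decoded with an expected $O(\log^2M)$ calls to $N$-SUM and $O(M\log^2M)$ other operations.
2) Suppose that the code $\mathbf X=(s_1,\dots,s_N)^T$, with $n_r=1$ and one real symbol per group, has an ML decoder of expected complexity at most $C(M)$ on all fixed-point instances and transmitted codewords. Then $N$-SUM can be solved with one Gaussian sample, $O(C(M)+M)$ operations and one-sided error probability below $1/3$.

*Proof:* See Appendix E. ∎

Chan, Itakura, Ma and Yu [11] recently solved $N$-SUM for odd $N\ge3$ in randomized time $O(M^{\lceil N/2\rceil-\epsilon_N})$, with $\epsilon_N>0$. By part 1, this and any further improvement carry over to fixed-point instances of all STBCs, up to logarithmic factors and the small failure probability of the subroutine.

## VI. CONCLUSION

CML and GDL decoders save work when cross terms of the ML metric vanish. The multiscale decoder makes all cross terms negligible by restricting attention to small cells, and the receiver noise keeps the number of relevant cells bounded on average. This gives exact ML decoding with exponent at most $\lceil N/2\rceil$ for every code. The following problems remain open.

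- Can exact decoding with arbitrary complex signal sets attain this exponent for every received matrix?
- Can the GDL order be improved for codes with interfering symbols and $b=e_{\mathsf{GDL}}$?
- Can the constants be reduced enough to give a gain for practical signal sets?
- What is the largest rate of a full-diversity code of given width?

## APPENDIX A
## PROOF OF THEOREM 1

Let $\mathbf z_0$ be the image of the transmitted codeword, and let $\mathbf z^*$ minimize $f$ on $\mathcal Z$.

*Step 1.* The cell $\lfloor\mathbf z_0\rfloor_1$ is within $\|\mathbf w\|+\gamma$ of $\mathbf y$. By (2), its bin is nonempty and its representative is within $\|\mathbf w\|+2\gamma$ of $\mathbf y$. So the step ends with $R\le\|\mathbf w\|+2\gamma+1$, after at most $R(2R+2\gamma+1)^d$ queries. This number has bounded expectation. On termination $\|\mathbf y-\mathbf z^*\|\le R$, so $\mathcal L$ contains $\lfloor\mathbf z^*\rfloor_1$.

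*Step 2.* By Lemma 2 and induction, $\mathcal L$ contains $\lfloor\mathbf z^*\rfloor_\delta$ at every scale. Each new list is at most $2^d$ times as large as the set of competitive cells at the preceding scale, so its expected size is $O(1)$ by Lemma 3. Steps 2 and 3 therefore use an expected $O(J)$ queries and other operations, apart from the exhaustive search.

*Correctness of Step 3.* If $\|\mathbf z-\mathbf c\|\le\gamma\delta$, then

$$\|(\mathbf y-\mathbf z)-\mathbf v_{\mathbf c}\|\le\|\mathbf y-\lfloor\mathbf y\rfloor_\delta\|+\|\mathbf z-\mathbf c\|\le2\gamma\delta.\tag{6}$$

Suppose that the $2d$ answers for $\mathbf c$ have a common image $\bar{\mathbf z}$. Then $\bar{\mathbf z}$ maximizes $\langle\mathbf v,\cdot\rangle$ over the image of the bin for every $\mathbf v$ in the convex hull of the $2d$ directions. This hull is the $\ell_1$ ball of radius $2d\gamma\delta$ about $\mathbf v_{\mathbf c}$, and it contains $\mathbf y-\bar{\mathbf z}$ by (6). Thus every $\mathbf z$ in the image of the bin satisfies

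$$f(\mathbf z)-f(\bar{\mathbf z})=\|\mathbf z-\bar{\mathbf z}\|^2-2\langle\mathbf y-\bar{\mathbf z},\mathbf z-\bar{\mathbf z}\rangle\ge0.$$

One of the bins contains an ML solution, so the output is an ML solution when verification succeeds. When it fails, the exhaustive search supplies one.

*Cost of the exhaustive search.* Suppose that two directions $\mathbf v',\mathbf v''$ for a cell $\mathbf c$ give images $\mathbf z'\ne\mathbf z''$. Then

$$\langle\mathbf v',\mathbf z'-\mathbf z''\rangle\ge0\ge\langle\mathbf v'',\mathbf z'-\mathbf z''\rangle.$$

Hence some $\mathbf v$ on the segment from $\mathbf v'$ to $\mathbf v''$ is orthogonal to $\mathbf z'-\mathbf z''$. By (6), applied to the midpoint $\mathbf m$ of $\mathbf z'$ and $\mathbf z''$, we have $\|\mathbf y-\mathbf m-\mathbf v\|\le2(d+1)\gamma\delta$. So $\mathbf y$ lies within this distance of the hyperplane bisecting $\mathbf z'$ and $\mathbf z''$.

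The component of $\mathbf w$ along any unit vector has density less than 1. For a fixed pair of points, the event just described therefore has probability at most $4(d+1)\gamma\delta$. There are at most $M^{2N}$ pairs, and $\delta\le M^{-3N}$. Verification thus fails with probability $O(M^{-N})$, and the search, which costs $O(M^N)$, adds $O(1)$ to the expectation. ∎

## APPENDIX B
## PROOF OF THEOREM 2

Call $\Gamma$ *closed for $S$* if no index in $\Gamma\setminus S$ interferes with an index outside $\Gamma\cup S$. Subsets of $S$ are closed, and so are unions of closed sets. If $\Gamma$ is closed and $\mathbf u$ vanishes on $S$, then $\mathbf G_\Gamma\mathbf u$ is orthogonal to $\mathbf G_{[N]\setminus\Gamma}\mathbf u$. Hence $S$ 1-separates $\Gamma$ for every $\mathbf H$.

*Part 1.* Split $[N]$ into $\Gamma_1$ and $\Gamma_2$, of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. Take any binary tree on each $\Gamma_i$ and give its internal vertices the set $\Gamma_i$. Join the two trees at a root with set $\Gamma_1$. Every leaf set to be separated is either a subset of the relevant $S$ or its complement, and so is closed.

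*Part 2.* Root an optimal core. Assign each index to the vertex nearest the root whose domain contains it. Let $D_\rho$ be the set of indices assigned to $\rho$ or its descendants. Then $D_\rho$ is the disjoint union of the sets $D_{\rho'}$, over the children $\rho'$ of $\rho$, and of some singletons contained in $\mathcal I_\rho$.

Each $D_{\rho'}$ is closed for $\mathcal I_\rho$. Indeed, an index $n\in D_{\rho'}$ occurs only in the subtree of $\rho'$, so any $n'$ that interferes with $n$ occurs in that subtree. If $n'\notin D_{\rho'}$, then $n'$ also occurs outside the subtree, and connectedness gives $n'\in\mathcal I_\rho$.

Working upwards, build a binary tree on each nonempty $D_\rho$ by joining the trees of its nonempty parts two at a time. Give each new vertex the set $\mathcal I_\rho$. All the leaf sets joined are unions of closed sets, so the result is a 1-decomposition of width at most $e_{\mathsf{GDL}}$.

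*Part 3.* Number the groups in order of first occurrence along the path. Let $E_n$ be the set of indices less than $n$ that interfere with some index at least $n$, and put $E_{N+1}=\emptyset$.

Let $\rho$ be the first vertex whose domain contains $n$. Each member of $E_n$ occurs at or before $\rho$, and also at or after $\rho$. So $E_n\cup\{n\}\subseteq\mathcal I_\rho$, and $|E_n|\le k-1$.

For $n=2,\dots,N$, join the tree on $[n-1]$ to the leaf $n$. If $n$ interferes with a larger index, use $S=E_{n+1}$, which contains $n$. Otherwise use $S=E_n$, which contains every index that interferes with $n$. In either case both $[n-1]$ and $\{n\}$ are closed for $S$. Hence $b\le k-1$.

A CML decoder of exponent $k$ yields a path core with domains of size at most $k$, by induction. For exhaustive search, take a single domain. For conditioning on $S$, concatenate the paths of the parts and add $S$ to every domain. If two groups interfere then $k\ge2$, and so $b\le e_{\mathsf{CML}}-1$.

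*Part 4.* Let $\mathbf H$ have unit norm, and let $S$ be the set of deleted groups. The least singular value of the remaining columns exceeds some $\sigma>0$ throughout a neighborhood of $\mathbf H$ in the unit sphere. Let $g$ bound the operator norm of $\mathbf G$ on the sphere. In this neighborhood, for $\mathbf u$ vanishing on $S$ and any $\Gamma$,

$$\|\mathbf G_\Gamma\mathbf u\|\le g\|\mathbf u\|\le(g/\sigma)\|\mathbf{Gu}\|.$$

So any binary tree with $S$ at every internal vertex is a $(g/\sigma)$-decomposition there. Finitely many such neighborhoods cover the sphere, which gives a single $\kappa$. Finally, (5) is unchanged when $\mathbf H$ is multiplied by a positive number, and it is trivial for $\mathbf H=\mathbf 0$. ∎

## APPENDIX C
## PROOF OF THEOREM 4

In an optimal core, replace each group by its real symbols. The domains now have size at most $k=t\,e_{\mathsf{GDL}}$, and symbols that share no domain have Hurwitz-Radon orthogonal weight matrices. Whenever a domain is contained in a neighboring domain, contract the edge and keep the larger domain.

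We first find two symbols $s_i,s_j$ such that the union of the domains containing either of them has at most $k+2$ elements. If only one vertex remains, any two symbols will do. Otherwise root the tree, and let $\rho$ be the parent of a deepest leaf. All children of $\rho$ are leaves. Each has a *private* symbol, that is, one lying outside $\mathcal I_\rho$ and hence in no other domain. There are three cases.

- Some child has two private symbols. Take these two.
- Every child has exactly one private symbol, and there are at least two children. Take the private symbols of two of them.
- There is one child, and it has one private symbol. Take this symbol and a symbol of $\mathcal I_\rho$ absent from the domain of the parent of $\rho$. If $\rho$ is the root, any symbol of $\mathcal I_\rho$ will do.

In the first case the union is a single domain. In the others it lies in $\mathcal I_\rho\cup\{s_i,s_j\}$. Thus at least $2m^2-k-2$ weight matrices are Hurwitz-Radon orthogonal to both $\mathbf A_i$ and $\mathbf A_j$.

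As in [4], multiply all weight matrices on the left by $\mathbf A_i^{-1}$, which preserves orthogonality and independence. Now $\mathbf A_i=\mathbf I$, and $\mathbf A=\mathbf A_j$ is not a real multiple of $\mathbf I$. A matrix $\mathbf P$ orthogonal to both is skew-Hermitian and satisfies

$$\mathbf{AP}=\mathbf{PA}^H.\tag{7}$$

Skew-Hermitian matrices that are independent over $\mathbb R$ are independent over $\mathbb C$. It therefore suffices to bound the complex dimension of the solution space of (7).

If $\mathbf A$ is a non-real scalar matrix, this dimension is zero. Otherwise let $a_\ell(\lambda)$ and $a'_\ell(\lambda)$ count the Jordan blocks of $\mathbf A$ and $\mathbf A^H$, respectively, with eigenvalue $\lambda$ and size at least $\ell$. By the Cecioni-Frobenius formula [22, Ch. VIII], the dimension is $\sum_{\lambda,\ell}a_\ell(\lambda)a'_\ell(\lambda)$.

Each of the two families of counts sums to $m$. Neither has a term equal to $m$, since $\mathbf A$ is not scalar. So each has sum of squares at most $(m-1)^2+1$, and the Cauchy-Schwarz inequality gives

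$$2m^2-k-2\le(m-1)^2+1,$$

that is, $k\ge m^2+2m-4$.

For $m\ge3$ this yields $k\ge m^2+2$. Since $N=2m^2/t$ and $t\le2$, we get $e_{\mathsf{GDL}}\ge N/2+1>\lceil N/2\rceil\ge b$. ∎

## APPENDIX D
## PROOF OF THEOREM 5

Start with $\delta=\Delta$ and the $2^d$ cells $\mathcal L=\delta\{-1,0\}^d$, which cover $\mathcal Z$. In each round, compute the best representative $\hat{\mathbf z}$ of $\mathcal L$. If $2\gamma\delta/\sqrt\epsilon<1/\Delta$, output the corresponding element of $\mathcal A$. Otherwise let $\mathcal L$ consist of the cells at scale $\delta/2$ whose corners are within $3\gamma\delta/\sqrt\epsilon$ of $\hat{\mathbf z}$, and halve $\delta$.

The new list contains the cell of $\hat{\mathbf z}$, so a representative always exists. There are $O(\log(\Delta/\epsilon))$ rounds, each with $O(\epsilon^{-d/2})$ queries. Lemma 4 now gives the stated complexity.

For $\mathbf z^*\in\mathcal Z$, let

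$$V(\mathbf z^*)=\{\mathbf u:\ 2\langle\mathbf u,\mathbf z-\mathbf z^*\rangle\le\|\mathbf z-\mathbf z^*\|^2\text{ for all }\mathbf z\in\mathcal Z\}$$

be its Voronoi region, translated to the origin. Suppose that $\mathbf y-\mathbf z^*\in(1-\epsilon)V(\mathbf z^*)$. Then for all $\mathbf z\in\mathcal Z$,

$$f(\mathbf z)-f(\mathbf z^*)=\|\mathbf z-\mathbf z^*\|^2-2\langle\mathbf y-\mathbf z^*,\mathbf z-\mathbf z^*\rangle\ge\epsilon\|\mathbf z-\mathbf z^*\|^2.$$

If $\mathcal L$ contains the cell of $\mathbf z^*$, Lemma 2 gives $\|\hat{\mathbf z}-\mathbf z^*\|\le2\gamma\delta/\sqrt\epsilon$, so the next list also contains the cell of $\mathbf z^*$. By induction this inequality holds in the last round, where it forces $\hat{\mathbf z}=\mathbf z^*$. The output is then a preimage of $\mathbf z^*$.

Summing over the preimages of each point, the probability of correct decoding is at least

$$\frac1{|\mathcal A|}\sum_{\mathbf z^*\in\mathcal Z}\Pr\big[\mathbf w\in(1-\epsilon)V(\mathbf z^*)\big].$$

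This is exactly the probability that ML decoding is correct on the channel $(1-\epsilon)\mathbf H$. ∎

## APPENDIX E
## PROOF OF THEOREM 6

*Part 1.* Run the multiscale decoder, but switch to exhaustive search if $R$ exceeds $M+2\gamma+1$. This requires $\|\mathbf w\|>M$, an event of probability $O(M^{-N})$, so it adds $O(1)$ to the expected cost. In all remaining queries, $\mathbf v$ has norm $O(M)$ and coordinates in $2^{-J}\mathbb Z$.

After scaling, the keys $\lfloor\mathbf G_n\mathbf x_n\rfloor_\delta$ are integer vectors of magnitude $M^{O(1)}$. After scaling and shifting, the scores $\langle\mathbf v,\mathbf G_n\mathbf x_n\rangle$ are nonnegative integers $\sigma_n(\mathbf x_n)$ of magnitude $M^{O(1)}$. A query consists of $N^d$ problems of maximizing $\sum_n\sigma_n$ subject to a prescribed sum of keys. Prescribed sums that are out of range are rejected at once.

A system of at most $d+1$ equations of the form $\sum_ng_n(\mathbf x_n)=\text{constant}$, with integers of magnitude $M^{O(1)}$, is one $N$-SUM instance: use the equations as digits in a sufficiently large base. We first test in this way whether the prescribed sum is attainable. If it is, we find the optimum one bit at a time, a standard device (compare [21]).

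Let $\mu_j$ be the constrained maximum of $\sum_n\lfloor\sigma_n/2^j\rfloor$. Then $\mu_j=0$ for some known $j=O(\log M)$, and

$$2\mu_{j+1}\le\mu_j\le2\mu_{j+1}+N.$$

So $N+1$ calls determine $\mu_j$ from $\mu_{j+1}$. Once $\mu_0$ is known, repeatedly halving the lists finds a maximizer in $O(\log M)$ further calls. Each call takes $O(M)$ operations to prepare, and Theorem 1 gives the stated totals.

*Part 2.* Take the $N$ lists as the signal sets, and let $\mathbf H=(10,\dots,10)$. Then $\mathcal Z\subseteq10\mathbb Z\times\{0\}$. Draw $\mathbf w$, run the decoder on $\mathbf y=\mathbf w$ for $10C(M)$ operations, and accept only if it outputs list elements that sum to zero. An instance with no solution is never accepted.

If a solution exists, then $\mathbf y$ is distributed as the channel output when that solution is transmitted. By Markov's inequality, the decoder finishes with probability at least $0.9$. With probability above $0.99$, the first coordinate of $\mathbf w$ has magnitude less than 5, and the origin is then the unique nearest point of $\mathcal Z$. The instance is therefore accepted with probability above $2/3$. ∎
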